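\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title{A short proof of the bidegree limit theorem \\
for Bernoulli random graph superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bloznelis, Karjalainen, and Leskel\"a determined the limiting joint
distribution of the degrees at the two ends of an edge in a sparse union of
independent Bernoulli random graphs of random size and strength. We give a
short, self-contained proof of their theorem. Weak convergence follows from one
product formula for a generating function and two union bounds, and convergence
of moments follows from a size-biasing identity. The proof does not truncate
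the layers and uses no earlier result on the degree distribution. It also shows
that two of the four original moment assumptions can be dropped, and it applies
to moments of every integer order.
\end{abstract}

\section{Introduction}

\paragraph{Overview and objectives.}
In a network made of overlapping communities, two adjacent nodes usually share
a community, and this makes their degrees dependent. A tractable model of this
effect is a union of $m$ independent Bernoulli random graphs, called layers,
placed on random subsets of $n$ nodes \cite{BL}. The main theorem of Bloznelis,
Karjalainen, and Leskel\"a \cite[Theorem~1]{BKL} gives the limit of the
bidegree distribution, that is, the joint law of the degrees of two adjacent
nodes, when $m$ grows in proportion to $n$. Their limits for assortativity and
rank correlations are derived from it. The objective of this article is to
prove that theorem by a simpler argument.

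\paragraph{Main contributions.}
The proof in \cite{BKL} has four ingredients. It imports the limit theorem for
a single degree from \cite{BL}. It shows that two degrees are asymptotically
independent by truncating the layer sizes, conditioning on the set of layers
that cover one node, coupling with an auxiliary graph, and removing the
truncation. It then estimates the overlap between one layer and the others.
Finally, it computes third moments of the degree in the finite model and in the
limit.

We count edges with multiplicity and treat both endpoints together. The pair of
degrees is then a sum of independent random vectors, and its generating
function is a product. One limit of this product yields the compound Poisson
terms, their independence, and the term due to the shared layer. Multiplicities
are removed afterwards, when tightness is already known and a birthday bound
suffices. A short induction replaces the third moment computations. The
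resulting Theorem~\ref{the:Main} contains both parts of \cite[Theorem~1]{BKL},
under fewer assumptions.

\paragraph{Related work.}
The theorem and the form of the limit are due to \cite{BKL}, which completes an
outline in \cite{BKLshort}; we know of no other proof. From \cite{BKL} we keep
the ideas of singling out a layer that produces the given edge and of bounding
a degree by the sum of its layer degrees. For layers that are cliques,
Bloznelis \cite[Theorem~3.1]{B13} obtained the compound Poisson degree limit by
first counting edges with multiplicity. The moment condition there was relaxed
in \cite{B19}, and assortativity was studied in \cite{BJK}. Generating
functions of degrees in random intersection graphs appear in
\cite{Shang,Stark}. The rule for size biasing a sum, and the link that size
biasing provides between tightness and uniform integrability, are known; see
Arratia, Goldstein, and Kochman \cite[Sections~2 and~8]{AGK}. Degree
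correlations can also be deduced from local convergence \cite{Kurauskas,PH}.
That approach takes a local limit and uniform integrability of the degrees as
input, and is not used here.

\subsection{Notations}

We write $\Z_+ = \{0,1,\dots\}$, $[n] = \{1,\dots,n\}$, and
$(x)_r = x(x-1)\cdots(x-r+1)$. Indicators are written $1(\cdot)$, and
$\Bin(x,y)(s)$ is the probability of $s$ successes in $x$ independent trials
with success probability $y$. Unspecified limits are taken as $n \to \infty$.
A sequence of random variables $Z_n$ is \emph{uniformly integrable} if
\[
 \lim_{M \to \infty} \limsup_{n \to \infty} \E\big[ |Z_n| \, 1(|Z_n| > M) \big] = 0.
\]
This property passes to sums, to constant multiples, and to sequences that are
smaller in absolute value.

\section{Bidegree distributions}

Consider a random graph $G_n$ on $[n]$ whose law does not change when the nodes
are relabeled, and which has an edge with positive probability. Its (model)
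\emph{bidegree distribution} is the probability measure on $\Z_+^2$ given by
\[
 f_{2,n}(s,t)
 = \pr\big( \deg_{G_n}(1) = s, \ \deg_{G_n}(2) = t \ \big| \ \{1,2\} \in E(G_n) \big).
\]
By symmetry, the two marginals are equal, and replacing $(1,2)$ by a uniformly
random pair of distinct nodes gives the same measure. The correlation
coefficient of $f_{2,n}$ is known as the model \emph{assortativity}.

\section{Random graph superposition model}

Let $P^{(n)}$ be a probability measure on $\{0,\dots,n\} \times [0,1]$.
A \emph{layer} is generated in three stages. Its \emph{type} $(x,y)$,
consisting of a size and a strength, is drawn from $P^{(n)}$. Its node set is
then drawn uniformly from the $x$-element subsets of $[n]$. Lastly, each pair
of these nodes becomes an edge independently with probability $y$. The graph
$G_n$ has node set $[n]$, and its edge set is the union of the edge sets of
$m = m_n$ independent layers $G_{n,1},\dots,G_{n,m}$.

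The limiting type distribution is a probability measure $P$ on
$\Z_+ \times [0,1]$, and $(X,Y)$ denotes a random vector with this law. Cross
moments are abbreviated as
\[
 P^{(n)}_{rs} = \int (x)_r \, y^s \, P^{(n)}(dx,dy),
 \qquad
 P_{rs} = \int (x)_r \, y^s \, P(dx,dy).
\]

Suppose that $\mu, P_{21} \in (0,\infty)$, and put
\[
 \nu(s) = \mu \int_{\{x \ge 1\}} x \Bin(x-1,y)(s) \, P(dx,dy), \qquad s \ge 1.
\]
Then $\sum_{s \ge 1} \nu(s) \le \sum_{s \ge 1} s \nu(s) = \mu P_{21} < \infty$.
Let $\bar f_1$ be the compound Poisson distribution in which increments of size
$s$ occur at rate $\nu(s)$. Its generating function at $u \in (0,1]$ is
\begin{equation}
 \label{eq:DegreePGF}
 \sum_{s \ge 0} \bar f_1(s) u^s
 = \exp\Big( - \sum_{s \ge 1} \nu(s) (1-u^s) \Big)
 = e^{-\mu \E \ell_u(X,Y)},
\end{equation}
where
\[
 \ell_u(x,y) = x \big( 1 - (1-y+yu)^{x-1} \big).
\]
Note that $P_{21} > 0$ forces $P_{10} > 0$. If also $P_{10} < \infty$, then
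$\nu(s) = \lambda g(s)$ for $s \ge 1$, where $\lambda = \mu P_{10}$ and $g$ is
the mixture of the laws $\Bin(x-1,y)$ with mixing measure $x P(dx,dy)/P_{10}$.
In that case $\bar f_1$ is the compound Poisson distribution with rate
$\lambda$ and increment distribution $g$, which is its definition in
\cite{BKL}.

\section{Main result}

Let $(X',Y')$ have law $(x)_2 \, y \, P(dx,dy)/P_{21}$. Given $(X',Y')$, let
$D_1'$ and $D_2'$ be independent with law $\Bin(X'-2,Y')$. Let $D_1$ and $D_2$
have law $\bar f_1$ and be independent of each other and of $(D_1',D_2')$. The
limiting bidegree distribution $\bar f_2$ is the law of
\begin{equation}
 \label{eq:Limit}
 \big( 1 + D_1 + D_1', \ 1 + D_2 + D_2' \big).
\end{equation}

\begin{theorem}
\label{the:Main}
Suppose that $m/n \to \mu \in (0,\infty)$ and $P^{(n)} \to P$ weakly.
\begin{enumerate}[(i)]
\item If $P^{(n)}_{21} \to P_{21} \in (0,\infty)$, then $f_{2,n}$ converges
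weakly to $\bar f_2$.
\item If moreover $P^{(n)}_{r+2,r+1} \to P_{r+2,r+1} < \infty$ for an integer
$r \ge 1$, then
\[
 \int \phi \, df_{2,n} \to \int \phi \, d\bar f_2
\]
whenever $\phi: \Z_+^2 \to \R$ satisfies $|\phi(s,t)| \le c(1+s^r+t^r)$ with a
finite constant~$c$.
\end{enumerate}
\end{theorem}

Theorem~1 of \cite{BKL} is the case $r=2$, with the further hypotheses
$P^{(n)}_{10} \to P_{10} \in (0,\infty)$ in both parts and
$P^{(n)}_{32} \to P_{32} < \infty$ in part~(ii).

\section{Discussion}

(i) The preparatory results of the original proof are by-products of the
present one. Steps~2 and~3 below, carried out without conditioning, show that
the degrees of two fixed nodes converge jointly to independent
$\bar f_1$-distributed variables. The independence comes from the vanishing of
the single term $R_n$ in \eqref{eq:Split}, which accounts for layers covering
both nodes.

(ii) The mean layer size plays no role, because the quantities that need to be
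dominated are controlled by the mean number of edges in a layer of given type.
For example, let $\pr(X=x)$ be proportional to $x^{-2}$ for $x \ge 2$, let
$Y = X^{-2}$, and let $P^{(n)}$ be the law of $(\min\{X,n\},Y)$. Then
$P_{10} = \infty$, but Theorem~\ref{the:Main} applies for every $r$.

(iii) In \cite{BKL}, the convergence of rank correlations is deduced from
part~(i), and the convergence of assortativity from part~(ii) with $r=2$. We do
not repeat those deductions. The power-law asymptotics in \cite{BKL} concern
the limit $\bar f_2$ alone, and are not considered here.

\section{Proofs}

We rely on two textbook facts; see \cite[Chapters~4 and~5]{Kallenberg}.
\begin{description}
\item[(F1)] If the generating functions of probability measures on $\Z_+^2$
converge at every point of $(0,1]^2$ to the generating function of a
probability measure, then the measures converge weakly to that measure.
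\item[(F2)] Let $Z_n \to Z$ in distribution. If $Z_n$ is uniformly integrable,
then $\E Z_n \to \E Z \in \R$. Conversely, if $Z_n \ge 0$ and
$\E Z_n \to \E Z < \infty$, then $Z_n$ is uniformly integrable.
\end{description}

Take $n \ge 2$ so large that $m \ge 1$ and $P^{(n)}_{21} > 0$. Let $d_1,d_2$ be
the degrees of nodes $1,2$ in $G_n$, and let $a_k,b_k$ be their degrees in
layer $k$, where a node outside a layer has degree zero in it. The degrees
counted with multiplicity are
\[
 A = a_1 + \dots + a_m \ge d_1, \qquad B = b_1 + \dots + b_m \ge d_2.
\]
All of these depend on $n$. Let $\cE_k$ be the event that $\{1,2\}$ is an edge
of layer $k$. Write $(X_n,Y_n)$ for the type of the first layer, and put
$W_n = (X_n)_2 Y_n$. Since $\pr(\cE_1 \mid X_n,Y_n) = W_n/(n)_2$, the
probability $p = \pr(\cE_1)$ satisfies
\begin{equation}
 \label{eq:p}
 m(n-1)p = \frac{m}{n} P^{(n)}_{21} \to \mu P_{21}.
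\end{equation}

Let $\pr'$ and $\E'$ denote probability and expectation given $\cE_1$. Under
$\pr'$ the layers are still independent, and only the first has a new law. By
Bayes' rule its type has law $(x)_2 \, y \, P^{(n)}(dx,dy)/P^{(n)}_{21}$. Given
this type, $a_1-1$ and $b_1-1$ are independent and
$\Bin(X_n-2,Y_n)$-distributed, because they count edges in two disjoint sets of
$X_n-2$ node pairs.

\subsection{Proof of Theorem~\ref{the:Main}:(i)}

\paragraph{Step 1: It suffices to condition on $\cE_1$.}
Nodes 1 and 2 are adjacent exactly on the event $\bigcup_k \cE_k$, which has
probability $1-(1-p)^m$. The union bound and the symmetry of the layers give,
for every $\psi: \Z_+^2 \to [0,\infty)$,
\begin{equation}
 \label{eq:Union}
 \int \psi \, df_{2,n} \le \kappa_n \, \E' \psi(d_1,d_2),
 \qquad \text{where} \quad
 \kappa_n = \frac{mp}{1-(1-p)^m}.
\end{equation}
Here $1 \le \kappa_n \le mp/(1-e^{-mp}) \to 1$, because $mp \to 0$ by
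\eqref{eq:p}. Applying \eqref{eq:Union} to the indicators of a set
$C \subset \Z_+^2$ and of its complement, we get
\[
 \big| f_{2,n}(C) - \pr'\big( (d_1,d_2) \in C \big) \big| \le \kappa_n - 1 \to 0.
\]
So it is enough to show that the $\pr'$-law of $(d_1,d_2)$ converges to
$\bar f_2$.

\paragraph{Step 2: The $\pr'$-law of $(A,B)$ converges to $\bar f_2$.}
Fix $u,v \in (0,1]$. By independence of the layers,
\begin{equation}
 \label{eq:Product}
 \E'[ u^A v^B ] = \E'[ u^{a_1} v^{b_1} ] \, \big( \E[ u^{a_1} v^{b_1} ] \big)^{m-1}.
\end{equation}
To find the limits of the two factors, observe that $W_n \to (X)_2 Y$ in
distribution and $\E W_n \to P_{21}$. Hence $W_n$ is uniformly integrable
by~(F2).

The description of the first layer under $\pr'$ gives
\[
 \E'[ u^{a_1} v^{b_1} ]
 = \frac{uv}{P^{(n)}_{21}} \,
 \E\big[ W_n (1-Y_n+Y_n u)^{X_n-2} (1-Y_n+Y_n v)^{X_n-2} \big].
\]
The variable in the last bracket is a continuous function of $(X_n,Y_n)$ and
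lies between $0$ and $W_n$. Therefore (F2) yields
\begin{equation}
 \label{eq:First}
 \E'[ u^{a_1} v^{b_1} ] \to \E\big[ u^{1+D_1'} v^{1+D_2'} \big].
\end{equation}

For the second factor, put $Z_n = n \, \E[ 1 - u^{a_1} v^{b_1} \mid X_n,Y_n ]$
and write
\[
 1 - u^{a_1} v^{b_1} = (1-u^{a_1}) + (1-v^{b_1}) - (1-u^{a_1})(1-v^{b_1}).
\]
Given its type, the layer covers a fixed node with probability $X_n/n$, and
that node then has a $\Bin(X_n-1,Y_n)$-distributed degree in it. The product
term lies in $[0,1]$ and vanishes unless the layer covers both nodes, which has
conditional probability $(X_n)_2/(n)_2$. Thus
\begin{equation}
 \label{eq:Split}
 Z_n = \ell_u(X_n,Y_n) + \ell_v(X_n,Y_n) - R_n,
 \qquad 0 \le R_n \le \frac{(X_n)_2}{n-1}.
\end{equation}
Since $X_n$ converges in distribution, $R_n \to 0$ in probability. As $\ell_u$
and $\ell_v$ are continuous, $Z_n \to \ell_u(X,Y) + \ell_v(X,Y)$ in
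distribution. Bernoulli's inequality gives $\ell_u(x,y) \le (x)_2 \, y$, and
likewise for $\ell_v$, so $0 \le Z_n \le 2W_n$. By (F2) the means of $Z_n$
converge as well, and hence
\begin{equation}
 \label{eq:Second}
 \big( \E[ u^{a_1} v^{b_1} ] \big)^{m-1}
 = \Big( 1 - \frac{\E Z_n}{n} \Big)^{m-1}
 \to e^{-\mu \E \ell_u(X,Y)} \, e^{-\mu \E \ell_v(X,Y)}.
\end{equation}
By \eqref{eq:DegreePGF}, the product of the limits in \eqref{eq:First} and
\eqref{eq:Second} is the generating function of the vector \eqref{eq:Limit}.
The claim follows from \eqref{eq:Product} and (F1).

\paragraph{Step 3: Multiplicities do not matter.}
We have $d_1 = A$ unless node 1 has the same neighbor in two layers. Under
$\pr'$, condition on $a_1,\dots,a_m$. The neighborhoods of node 1 in the
different layers remain independent, and for $l \ge 2$ the one in layer $l$ is,
by symmetry, a uniformly random $a_l$-element subset of $\{2,\dots,n\}$. So the
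neighborhoods in layers $k < l$ intersect with probability at most
$a_k a_l/(n-1)$. The sum of these bounds is at most $A^2/(2n-2) \le A^2/n$, and
therefore
\[
 \pr'(d_1 \ne A) \le \E' \min\{ 1, A^2/n \} \to 0,
\]
because $A$ converges in distribution by Step~2. Exchanging nodes 1 and 2 gives
$\pr'(d_2 \ne B) \to 0$. Hence the $\pr'$-law of $(d_1,d_2)$ also converges to
$\bar f_2$, as required in Step~1.
\qed

\subsection{Proof of Theorem~\ref{the:Main}:(ii)}

We show that $A^r$ is uniformly integrable under $\pr'$, starting with the
contribution of the first layer. By \eqref{eq:First} and (F1),
$a_1 - 1 \to D_1'$ in distribution under $\pr'$. The $r$-th factorial moment of
$\Bin(x-2,y)$ is $(x-2)_r \, y^r$, so
\[
 \E' (a_1-1)_r
 = \frac{P^{(n)}_{r+2,r+1}}{P^{(n)}_{21}}
 \to \frac{P_{r+2,r+1}}{P_{21}}
 = \E (D_1')_r < \infty.
\]
By (F2), $(a_1-1)_r$ is uniformly integrable under $\pr'$. So is $a_1^r$,
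because $s^r \le (2r)^r + 2^r (s-1)_r$ for all integers $s \ge 1$.

Next we prove by induction on $j = 0,1,\dots,r$ that
\begin{equation}
 \label{eq:Tail}
 \lim_{M \to \infty} \limsup_{n \to \infty} \E'\big[ A^j \, 1(A > M) \big] = 0.
\end{equation}
For $j=0$ this is the tightness of $A$, known from Step~2. Let $1 \le j \le r$.
The variable $A$ is a sum of $m(n-1)$ indicators, one for each layer and each
possible edge at node 1. Permuting the layers and the nodes $2,\dots,n$
preserves $\pr$ and $A$, and can turn any of these indicators into that of
$\cE_1$. This gives the size-biasing identity
\[
 \E[ A \, h(A) ] = m(n-1)p \; \E' h(A)
 \qquad \text{for all } h: \Z_+ \to [0,\infty).
\]
The variable $T = a_2 + \dots + a_m$ is at most $A$, and has the same law under
$\pr'$ as under $\pr$. Consequently,
\begin{align*}
 \E'\big[ T^j \, 1(T > M) \big]
 &\le \E\big[ A^j \, 1(A > M) \big] \\
 &= m(n-1)p \; \E'\big[ A^{j-1} \, 1(A > M) \big].
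\end{align*}
By \eqref{eq:p} and the induction hypothesis, $T^j$ is uniformly integrable
under $\pr'$. So is $A^j = (a_1+T)^j \le 2^j (a_1^r + T^j)$, which proves
\eqref{eq:Tail}.

Finally, let $(U_n,V_n)$ have law $f_{2,n}$. From \eqref{eq:Union} and
$d_1 \le A$ we obtain
\[
 \E\big[ U_n^r \, 1(U_n > M) \big] \le \kappa_n \, \E'\big[ A^r \, 1(A > M) \big].
\]
By \eqref{eq:Tail} with $j=r$, the sequence $U_n^r$ is uniformly integrable.
The same holds for $V_n^r$, which has the same law, and hence for
$\phi(U_n,V_n)$. Every function on $\Z_+^2$ is continuous, so part~(i) and (F2)
give $\int \phi \, df_{2,n} \to \int \phi \, d\bar f_2$.
\qed

\begin{thebibliography}{12}

\bibitem{AGK}
Arratia, R., Goldstein, L., Kochman, F.: Size bias for one and all.
Probab. Surv. \textbf{16}, 1--61 (2019). arXiv:1308.2729

\bibitem{B13}
Bloznelis, M.: Degree and clustering coefficient in sparse random intersection
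graphs. Ann. Appl. Probab. \textbf{23}(3), 1254--1289 (2013)

\bibitem{B19}
Bloznelis, M.: A note on the vertex degree distribution of random intersection
graphs. arXiv:1908.08827 (2019)

\bibitem{BJK}
Bloznelis, M., Jaworski, J., Kurauskas, V.: Assortativity and clustering of
sparse random intersection graphs. Electron. J. Probab. \textbf{18} (2013).
arXiv:1209.4675

\bibitem{BKLshort}
Bloznelis, M., Karjalainen, J., Leskel\"a, L.: Assortativity and bidegree
distributions on Bernoulli random graph superpositions. In: Algorithms and
Models for the Web Graph (WAW 2020). LNCS, vol. 12091, pp. 68--81. Springer
(2020)

\bibitem{BKL}
Bloznelis, M., Karjalainen, J., Leskel\"a, L.: Assortativity and bidegree
distributions on Bernoulli random graph superpositions. Probab. Engrg. Inform.
Sci. \textbf{36}(4), 1188--1213 (2022). Theorem numbers refer to
arXiv:2002.11809

\bibitem{BL}
Bloznelis, M., Leskel\"a, L.: Clustering and percolation on superpositions of
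Bernoulli random graphs. Random Structures Algorithms \textbf{63}(2), 283--342
(2023)

\bibitem{Kallenberg}
Kallenberg, O.: Foundations of Modern Probability, 2nd edn. Springer (2002)

\bibitem{Kurauskas}
Kurauskas, V.: On local weak limit and subgraph counts for sparse random
graphs. arXiv:1504.08103 (2015)

\bibitem{PH}
P\u{a}tularu, A.-E., van der Hoorn, P.: Limiting behavior of degree-degree
metrics under local convergence in probability. arXiv:2602.17289 (2026)

\bibitem{Shang}
Shang, Y.: Joint probability generating function for degrees of active/passive
random intersection graphs. arXiv:0910.4662 (2009)

\bibitem{Stark}
Stark, D.: The vertex degree distribution of random intersection graphs.
Random Structures Algorithms \textbf{24}(3), 249--258 (2004)

\end{thebibliography}

\end{document}
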